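\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the radial energy-critical NLS]
{A short proof of global well-posedness for the radial energy-critical NLS
with quadratic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Killip, Visan and Zhang on the radial
defocusing energy-critical Schr\"odinger equation with potential
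$\pm\frac12|x|^2$, and of the Bourgain--Tao theorem without potential, in all
dimensions $n\ge3$. All three follow from a pointwise bound on the solution in
terms of the free evolution of its initial data. The only estimates quoted are
those of Sobolev and Hardy, and the dispersive and Strichartz estimates for the
free linear equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ and put
\[
p=\tfrac4{n-2},\qquad F(u)=|u|^pu,\qquad 2^*=\tfrac{2n}{n-2}=p+2,\qquad
2_*=\tfrac{2n}{n+2},\qquad q=\tfrac{2(n+2)}{n-2}=2p+2 .
\]
For $\kappa\in\{0,1,-1\}$ we consider, on $\R\times\R^n$,
\begin{equation}\label{nls}
iu_t=-\tfrac12\Delta u+\tfrac\kappa2|x|^2u+F(u),\qquad u(0)=u_0 .
\end{equation}
Let $U_\kappa(t)=e^{it(\Delta-\kappa|x|^2)/2}$,
$H_0=\frac12(-\Delta+|x|^2)$, and $H(t)=U_\kappa(-t)H_0U_\kappa(t)$. Thus
$H(t)=H_0$ when $\kappa=1$. The space $\Sigma$ has norm
$\|f\|_\Sigma^2=\|\nabla f\|_2^2+\|xf\|_2^2=2\|H_0^{1/2}f\|_2^2$.
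A \emph{strong solution} satisfies Duhamel's formula and is continuous in time
with values in $\dot H^1$ if there is no potential, and in $\Sigma$ otherwise.
The norm $S^0(I)$ is the supremum of all admissible Strichartz norms on
$I\times\R^n$. By H\"older's inequality it is the larger of the
$L^\infty_tL^2_x$ and $L^2_tL^{2^*}_x$ norms.

We prove the three main theorems of \cite{KVZ}.

\begin{theorem}\label{main}
Let $u_0$ be radial, with $u_0\in\dot H^1$ if $\kappa=0$ and $u_0\in\Sigma$ if
$\kappa=\pm1$. Then \eqref{nls} has a unique global strong solution. Moreover:
\begin{enumerate}
\item[(a)] If $\kappa=0$, then $\|\nabla u\|_{S^0(\R)}\le C(E)$, where
$E=\frac12\|\nabla u_0\|_2^2+\frac{n-2}n\|u_0\|_{2^*}^{2^*}$, and $U_0(-t)u(t)$
converges in $\dot H^1$ to radial limits $u_\pm$ as $t\to\pm\infty$.
\item[(b)] If $\kappa=1$, then
$\|H_0^{1/2}u\|_{S^0([-T,T])}\le C(T,\|u_0\|_\Sigma)$ for every $T>0$.
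\item[(c)] If $\kappa=-1$, then
$\|H(-t)^{1/2}u\|_{S^0(\R)}\le C(\|u_0\|_\Sigma)$, and $U_{-1}(-t)u(t)$
converges in $\Sigma$ to radial limits $u_\pm$ as $t\to\pm\infty$.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
For $\kappa=0$ the result is due to Bourgain \cite{B} when $n=3,4$ (see also
Grillakis \cite{G}) and to Tao \cite{T} in all dimensions. The
concentration-compactness method of Kenig and Merle \cite{KM} gives another
approach. Zhang \cite{Z} treated $\kappa=-1$, $n=3$. Killip, Visan and Zhang
\cite{KVZ} proved Theorem~\ref{main} and simplified Tao's argument in doing so.

Stronger results are known, with harder proofs. For $\kappa=0$ the radial
assumption was removed in \cite{CKSTT,RV,V}, with later proofs in \cite{KV,V2}.
Jao \cite{J} removed it for $\kappa=1$, using concentration compactness and
taking the case $\kappa=0$ as a black box. To our knowledge, the simplest
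complete proof of Theorem~\ref{main} has remained that of \cite{KVZ}.

\subsection*{What is new}
The lens transform turns all three cases of \eqref{nls} into
\begin{equation}\label{g}
iv_t+\tfrac12\Delta v=g(t)F(v),\qquad g:\R\to[0,4]\ \text{measurable}.
\end{equation}
Our proof rests on the following estimate, which appears to be new even for
$g\equiv1$.

\begin{theorem}\label{point}
Let $v$ be a radial strong solution of \eqref{g} on $[0,T]$ with
$\|\nabla v\|_{L^\infty_tL^2_x}\le A$, and let $z(t)=U_0(t)v(0)$. Then for all
$\eps>0$, $t\in[0,T]$ and $x\ne0$,
\begin{equation}\label{key}
|v(t,x)|^p\le\max\Bigl\{\frac{\eps}{|x|^2},\ C(n,A,\eps)\,\|z(t)\|_q^q\Bigr\}.
\end{equation}
\end{theorem}

The first term is small and the second is integrable in time. So \eqref{key}
reduces Theorem~\ref{main} to linear estimates.

Theorem~\ref{point} follows from two short lemmas. A concentration of mass that
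is not present in $z$ must be preceded by an equally strong concentration at a
comparable scale (Lemma~\ref{parent}). This can be repeated only boundedly many
times (Lemma~\ref{chain}).

The following ingredients of \cite{KVZ} are not needed:
\begin{itemize}
\item exotic Strichartz estimates and fractional chain rules;
\item the $L^r$ theory of the Hermite operator (symbol calculus, spectral
multipliers, analytic interpolation);
\item the perturbation lemma, and the distinction between low and high dimensions;
\item exceptional intervals, the extraction of bubbles from spacetime norms, and
the recursive selection of an interval cascade;
\item separate Morawetz and scattering arguments for the different potentials.
\end{itemize}
We use neither induction on energy nor profile decompositions, and we quote no
nonlinear result.

\subsection*{Borrowed ideas}
Local mass conservation and the truncated Morawetz estimate come from
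\cite{B,G}. Playing them against each other, as in Lemma~\ref{chain}, is
Bourgain's idea. Comparing $v$ with a single free wave is Tao's idea \cite{T}.
Tao also follows concentration backwards in time in his work on the
Navier--Stokes equations \cite{TNS}. For the lens transform see \cite{N,C2}. The
monotone energy in the repulsive case is that of Carles \cite{C1}, written in
lens variables. Section~\ref{tools} is standard (see \cite{CW,Caz}), and the last
step of Section~\ref{end} is the argument of Christ and Kiselev \cite{CK}.

\section{Linear estimates and local theory}\label{tools}

In this section constants depend only on $n$. We use the Sobolev inequalities
$\|f\|_{2^*}\lesssim\|\nabla f\|_2$ and $\|f\|_2\lesssim\|\nabla f\|_{2_*}$,
Hardy's inequality $\|f/|x|\|_2\le2\|\nabla f\|_2$, and the dispersive estimates
\begin{equation}\label{disp}
\|U_0(t)f\|_\infty\lesssim|t|^{-n/2}\|f\|_1,\qquad
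\|U_0(t)f\|_{2^*}\lesssim|t|^{-1}\|f\|_{2_*}.
\end{equation}
We also use the Strichartz estimates \cite{KT}. If $t_0\in I$ and
$w(t)=U_0(t-t_0)f-i\int_{t_0}^tU_0(t-s)G(s)\,ds$, then
\begin{equation}\label{str}
\|w\|_{S^0(I)}\lesssim\|f\|_2+\|G\|_{\cN(I)},\qquad
\cN=L^1_tL^2_x+L^2_tL^{2_*}_x,
\end{equation}
and $w\in C(I;L^2)$ when the right side is finite. The same holds with $\cN$
replaced by $L^b_{t,x}$, where $b=\frac{2(n+2)}{n+4}$.

By the Sobolev and H\"older inequalities,
\begin{equation}\label{Lq}
\|w\|_{L^q_{t,x}}^{p+1}=\|F(w)\|_{L^2_{t,x}}
\lesssim\|\nabla F(w)\|_{L^2_tL^{2_*}_x}\lesssim\|\nabla w\|_{S^0}^{p+1}.
\end{equation}
Let $D$ denote either $\nabla$ or
$x+it\nabla=U_0(t)xU_0(-t)=it\,e^{i|x|^2/2t}\nabla e^{-i|x|^2/2t}$.
In both cases the chain rule gives
\begin{equation}\label{DF}
|DF(w)|\lesssim|w|^p|Dw|.
\end{equation}

We measure potentials in $\cP=L^1_tL^\infty_x+L^\infty_tL^{n/2}_x$, so that
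$\|Ww\|_{\cN}\le\|W\|_{\cP}\|w\|_{S^0}$. If $I$ is compact and
$w\in C(I;\dot H^1)$, then $|w|^p\in C(I;L^{n/2})$. Splitting $|w|^p$ at a large
height shows that
\begin{equation}\label{short}
\||w|^p\|_{\cP(J)}\to0\quad\text{as }|J|\to0,\ J\subset I.
\end{equation}

\begin{lemma}\label{local}
\textup{(i)} For any data $v(t_0)\in\dot H^1$, equation \eqref{g} has a strong
solution near $t_0$. Strong solutions are unique; in particular, radial data give
radial solutions.

\textup{(ii)} There is $\eps_0=\eps_0(n)>0$ such that every strong solution on
$J=[t_0,t_1]$ with $\||v|^p\|_{\cP(J)}\le\eps_0$ satisfies
$\|Dv\|_{S^0(J)}\lesssim\|Dv(t_0)\|_2$ for $D=\nabla$. If $v(t_0)\in\Sigma$, this
also holds for $D=x+it\nabla$, and $v\in C(J;\Sigma)$.
\end{lemma}

\begin{proof}
We use the inequality
$|F(v)-F(\tilde v)|\lesssim(|v|^p+|\tilde v|^p)|v-\tilde v|$. Note also that on
bounded intervals $F$ maps $L^\infty_t\dot H^1_x$ into
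$L^\infty_tL^{2_*}_x\subset\cN$, so all Duhamel integrals below lie in $S^0$.

For existence let $z=U_0(t-t_0)v(t_0)$ and
$\Phi(h)=-i\int_{t_0}^tU_0(t-s)gF(z+h)\,ds$. The set
$\{h\in S^0(J):\|\nabla h\|_{S^0(J)}\le\delta\}$ is complete in the $S^0(J)$
metric. On it, $\||z+h|^p\|_{\cP}\lesssim\||z|^p\|_{\cP}+\delta^p$ and
\[
\|\nabla\Phi(h)\|_{S^0}\lesssim\||z|^p\|_{\cP}\bigl(\|\nabla v(t_0)\|_2+\delta\bigr)
+\delta^p\bigl(\|\nabla z\|_{L^2_tL^{2^*}_x}+\delta\bigr).
\]
Take $\delta$ small and then $J\ni t_0$ short. By \eqref{short}, $\Phi$ is a
contraction of this set. Its fixed point gives the solution $z+h$.

Next let $v,\tilde v$ be solutions that both satisfy the smallness condition in
(ii). If $\eps_0$ is small, we can absorb the nonlinear term in \eqref{str} and
obtain
\[
\|v-\tilde v\|_{S^0(J)}\lesssim\|v(t_0)-\tilde v(t_0)\|_2 .
\]
With \eqref{short} this gives uniqueness. Now take $\tilde v=v(t,x+\xi)$ or, if
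$v(t_0)\in\Sigma\subset H^1$, the Galilean boost
$\tilde v=e^{i\xi\cdot(x+it\nabla)}v=e^{ix\cdot\xi-it|\xi|^2/2}v(t,x-t\xi)$.
These solve \eqref{g} and satisfy the same smallness condition, and
$\|v(t_0)-\tilde v(t_0)\|_2\le|\xi|\,\|Dv(t_0)\|_2$. Dividing by $|\xi|$ and
letting $\xi\to0$ gives the bounds in (ii). Continuity in $\Sigma$ then follows
from \eqref{DF} and \eqref{str}.
\end{proof}

A strong solution of \eqref{g} obeys the usual mass, momentum and energy
identities. For real $a\in C_c^\infty(\R^n)$, summing over repeated indices,
\begin{gather}
\frac d{dt}\int a|v|^2=\int\nabla a\cdot\im(\bar v\nabla v),\label{mass}\\
\frac d{dt}\int\nabla a\cdot\im(\bar v\nabla v)
=\int\Bigl(a_{jk}\re(\bar v_jv_k)-\tfrac14(\Delta^2a)|v|^2
+\tfrac2n\,g\,(\Delta a)|v|^{2^*}\Bigr),\label{mom}\\
\frac d{dt}\,\tfrac12\|\nabla v\|_2^2
=g\,\im\!\int\nabla\bar v\cdot\nabla F(v)
=-\tfrac{n-2}n\,g\,\frac d{dt}\|v\|_{2^*}^{2^*}.\label{en}
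\end{gather}
They hold in integrated form, by mollifying the equation in $x$ and passing to
the limit (cf.\ \cite{O}). Indeed, on compact intervals \eqref{short},
Lemma~\ref{local} and \eqref{Lq} give $v,\nabla v\in L^2_tL^{2^*}_x$,
$\ F(v),\nabla F(v)\in L^2_tL^{2_*}_x$ and $F(v)\in L^2_{t,x}$. Hence every
product that occurs converges in $L^1_{t,x}$.

\section{Proof of Theorem \ref{point}}

In this section constants may depend on $n$ and $A$, and all times lie in
$[0,T]$. Fix a smooth, radially nonincreasing function $\chi$ equal to $1$ for
$|x|\le1$ and to $0$ for $|x|\ge2$. Put $\chi_r=\chi(\cdot/r)$ and
\[
m(t,r)=r^{-1}\|\chi_rv(t)\|_2,\qquad m_z(t,r)=r^{-1}\|\chi_rz(t)\|_2 .
\]

\begin{lemma}\label{facts}
For all times $s,t$, all time intervals $I$, and all $R\ge r>0$,
\begin{gather}
m(t,r)\lesssim1,\qquad\int_0^\infty m(t,r)^2\,\frac{dr}r\lesssim1,\label{H}\\
|v(t,x)|^p\lesssim m(t,|x|)^{p/2}|x|^{-2}\lesssim|x|^{-2},\label{Rad}\\
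R\,m(s,R)\ge r\,m(t,r)-C|t-s|/R,\label{Tr}\\
\int_Im(t,r)^2\,dt\lesssim r|I|^{1/2}.\label{Mor}
\end{gather}
Inequality \eqref{Tr} also holds for $m_z$.
\end{lemma}

\begin{proof}
Both $r^{-2}\chi_r^2$ and $\int_0^\infty r^{-3}\chi_r^2\,dr$ are $O(|x|^{-2})$, so
\eqref{H} follows from Hardy's inequality.

Estimate \eqref{Rad} is the radial lemma of Strauss \cite{S}. If $|x|=r$,
integrating the radial derivative of $|\chi_rv|^2$ from $r$ to $\infty$ gives
\[
|v(t,x)|^2\lesssim r^{1-n}\|\chi_rv\|_2\|\nabla(\chi_rv)\|_2\lesssim r^{2-n}m(t,r).
\]

By \eqref{mass} with $a=\chi_R^2$ and Cauchy--Schwarz, $\|\chi_Rv(t)\|_2$ is
Lipschitz in $t$ with constant $C/R$. Since $\chi_R\ge\chi_r$, this gives
\eqref{Tr}. The same applies to $z$.

For \eqref{Mor} put $R=|I|^{1/2}$. If $R\le2r$, use $m\lesssim1$. Otherwise apply
\eqref{mom} with $a=\chi_R\sqrt{r^2+|x|^2}$. On $|x|\le R$ this function is
convex, and
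\[
-\Delta^2a=\frac{(n-1)(n-3)}{a^3}+\frac{6(n-3)r^2}{a^5}+\frac{15r^4}{a^7}
\gtrsim r^{-3}\chi_r^2 .
\]
On $R\le|x|\le2R$ we have $|\partial^\alpha a|\lesssim R^{1-|\alpha|}$. Since
$g\ge0$ and $\|v\|_{L^2(|x|\le2R)}\lesssim R$, the right side of \eqref{mom} is at
least $c\,r^{-1}m(t,r)^2-C/R$. Also
$|\int\nabla a\cdot\im(\bar v\nabla v)|\lesssim R$. Integrating over $I$ gives
\eqref{Mor}.
\end{proof}

Let $\eta>0$ be small and put $L=\eta^{-10}$. Call $(t,r)$ a \emph{bubble} if
$m(t,r)\ge\eta$. A \emph{parent} of $(t,r)$ is a bubble $(t',r')$ such that
\[
L^{-2}\le\frac{t-t'}{r^2}\le L^2\qquad\text{and}\qquad L^{-2}\le\frac{r'}r\le L^2 .
\]
The threshold $\eta$ is the same for the parent, so the next lemma can be iterated.

\begin{lemma}\label{parent}
If $\eta\le\eta_0(n,A)$, every bubble $(t,r)$ with $m_z(t,r)\le\eta/2$ has a parent.
\end{lemma}

\begin{proof}
Rescaling $v$ to $r^{(n-2)/2}v(r^2\cdot,r\,\cdot)$ and $g$ to $g(r^2\cdot)$, we may
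assume $r=1$. Let $G(s)=g(t-s)F(v(t-s))$ for $0\le s\le t$, and $G(s)=0$ for $s>t$.
Then $\|G(s)\|_{2_*}\lesssim1$, and Duhamel's formula gives
\begin{equation}\label{duh}
\frac\eta2\le\Bigl\|\chi\int_0^\infty U_0(s)G(s)\,ds\Bigr\|_2 .
\end{equation}
For all $s,\rho>0$ we have
\begin{align}
\|\chi\,U_0(s)[\chi_\rho G(s)]\|_2
&\lesssim s^{-n/2}\|\chi_\rho G(s)\|_1\lesssim s^{-n/2}\rho^{(n-2)/2},\label{in}\\
\|\chi\,U_0(s)[(1-\chi_\rho)G(s)]\|_2
&\lesssim\|\nabla[(1-\chi_\rho)G(s)]\|_2\lesssim\rho^{-2}.\label{out}
\end{align}
Here \eqref{in} follows from \eqref{disp} and H\"older's inequality. In
\eqref{out} we used Hardy's inequality and the bound
$|\nabla[(1-\chi_\rho)F(v)]|\lesssim\rho^{-2}(|\nabla v|+|v|/|x|)$, which follows
from \eqref{Rad}.

We now discard four pieces of the integral in \eqref{duh}.
\begin{itemize}
\item The times $s\le1/L$ contribute $O(L^{-1/2})$, by \eqref{str}.
\item For $s\ge L$ take $\rho=s^{3/5}$. Then \eqref{in} and \eqref{out} are both
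$O(s^{-6/5})$, so these times contribute $O(L^{-1/5})$.
\item On $1/L\le s\le L$, the part $\chi_{L^{-2}}G$ contributes
$O(L^{-(n-2)/2})$, by \eqref{in}.
\item On $1/L\le s\le L$, the part $(1-\chi_L)G$ contributes $O(L^{-1})$, by
\eqref{out}.
\end{itemize}
Their total is $O(L^{-1/5})=O(\eta^2)$. What remains of $G$ is supported where
$1/L\le s\le L$ and $x\in\Omega=\{L^{-2}\le|x|\le2L\}$.

Suppose there is no parent. Then for $1/L\le s\le\min(L,t)$, using \eqref{Rad},
\[
\|G(s)\|_{L^{2_*}(\Omega)}^{2_*}\lesssim\int_\Omega|v(t-s)|^{p+2}
\lesssim\int_\Omega\frac{|v(t-s)|^2}{|x|^2}
\lesssim\int_{L^{-2}}^{4L}m(t-s,\rho)^2\,\frac{d\rho}\rho\lesssim\eta^2\log L .
\]
By the second estimate in \eqref{disp} and H\"older's inequality, \eqref{duh}
now yields
\[
\eta\lesssim\eta^2+(\eta^2\log L)^{\frac{n+2}{2n}}\int_{1/L}^L\frac{ds}s
\lesssim\eta^{1+\frac2n}\log^2(1/\eta).
\]
This is false for small $\eta$.
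\end{proof}

For the rest of this section $\eta$ is small and fixed, and constants may also
depend on $\eta$. We write $X\sim Y$ for $X\lesssim Y\lesssim X$. By \eqref{Tr},
both $m$ and $m_z$ have the following property:
\begin{equation}\label{move}
m(t,r)\gtrsim1,\quad R\sim r,\quad|t-s|\lesssim R^2
\qquad\Longrightarrow\qquad m(s,\Lambda R)\gtrsim1 .
\end{equation}
Here $\Lambda$ is a large constant, determined by the implicit constants on the left.

\begin{lemma}\label{chain}
Let $(t_0,r_0),\dots,(t_N,r_N)$, $N\ge1$, be bubbles, each a parent of the one
before. Then $r_j^2\sim t_0-t_N$ for every $j$, and $N\lesssim1$.
\end{lemma}

\begin{proof}
By definition $t_i-t_{i+1}\sim r_i^2\sim r_{i+1}^2$. We first show that
\begin{equation}\label{max}
\max_{k\le i\le l}r_i\sim(t_k-t_l)^{1/2}\qquad\text{for }0\le k<l\le N .
\end{equation}
Call the left side $\rho$. Clearly $\rho^2\lesssim t_k-t_l$. Since $\eta$ is small,
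\eqref{Tr} gives $m\ge\eta/4$ on the disjoint boxes
$(t_i-L^{-2}r_i^2,\,t_i)\times(r_i,2r_i)$, $k\le i<l$. Hence, by \eqref{Mor},
\[
t_k-t_l\lesssim\sum_{k\le i<l}r_i^2
\lesssim\int_0^{2\rho}\!\!\int_{t_l}^{t_k}m(t,r)^2\,dt\,\frac{dr}r
\lesssim\rho\,(t_k-t_l)^{1/2}.
\]
This proves \eqref{max}.

Put $\ell=(t_0-t_N)^{1/2}$, fix $j$, and let $R_k=|t_k-t_j|^{1/2}$ for $k\ne j$.
Let $k$ move from a neighbour of $j$ to the end of the chain that is farther in
time from $t_j$. Then $R_k$ starts at size $\sim r_j$ and ends at size $\sim\ell$.
It grows by a bounded factor at each step, because the step adds $O(r_k^2)$ to
$R_k^2$ and $r_k\lesssim R_k$.

So every $R\in[r_j,\ell]$ is comparable to some $R_k$. By \eqref{max} there is
then an index $i$ with $r_i\sim R$ and $|t_i-t_j|\lesssim R^2$. By \eqref{move},
\[
m(t_j,\Lambda R)\gtrsim1\qquad\text{for all }R\in[r_j,\ell].
\]
Now \eqref{H} gives $\log(\ell/r_j)\le C$. Together with \eqref{max} this shows
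$r_j\sim\ell$. Finally $N\ell^2\sim\sum_{i<N}r_i^2\sim\ell^2$, so $N\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Let $(t,r)$ be a bubble. Starting from it, pass to a parent as long as the current
bubble has $m_z\le\eta/2$, as Lemma~\ref{parent} allows. By Lemma~\ref{chain} this
process stops, at a bubble $(t',r')$ with
\[
m_z(t',r')>\eta/2,\qquad r'\sim r,\qquad0\le t-t'\lesssim r^2 .
\]
By \eqref{move} for $m_z$ and H\"older's inequality,
\[
1\lesssim m_z(t,\Lambda r)\lesssim r^{-1+\frac n2-\frac nq}\|z(t)\|_q
=r^{2/q}\|z(t)\|_q .
\]
Thus if $(t,|x|)$ is a bubble, \eqref{Rad} gives
$|v(t,x)|^p\lesssim|x|^{-2}\lesssim\|z(t)\|_q^q$. If it is not, \eqref{Rad} gives
$|v(t,x)|^p\le C(n,A)\eta^{p/2}|x|^{-2}$. Choose $\eta$ so small that
$C(n,A)\eta^{p/2}\le\eps$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

By the symmetry $u(t)\mapsto\bar u(-t)$ it suffices to treat $t\ge0$. Let
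$I=[0,\infty)$ if $\kappa=0$ and $I=[0,1]$ if $\kappa=\pm1$. Put
\[
g(t)=(1+\kappa t^2)^{p/2}\quad\text{for }t\in I,
\]
and $g=0$ elsewhere. Since $p\le4$, we have $0\le g\le4$. For every $\kappa$ we
define $E$ by the formula in Theorem~\ref{main}(a).

\begin{proposition}\label{glob}
For radial $u_0\in\dot H^1$, the strong solution of \eqref{g} with $v(0)=u_0$
exists on all of $I$, and $\|\nabla v\|_{S^0(I)}\le C(E)$. The function
$U_0(-t)v(t)$ converges in $\dot H^1$ as $t\to\sup I$. If $u_0\in\Sigma$, then
$v\in C(I;\Sigma)$ and $\|(x+it\nabla)v\|_{S^0(I)}\le C(E)\|xu_0\|_2$.
\end{proposition}

\begin{proof}
Let $[0,T)\subset I$ be the largest such interval on which $v$ exists. By \eqref{en},
\[
\cE=\tfrac12\|\nabla v\|_2^2+\tfrac{n-2}n\,g\,\|v\|_{2^*}^{2^*}
\qquad\text{satisfies}\qquad\cE'=\tfrac{n-2}n\,g'\,\|v\|_{2^*}^{2^*}.
\]
So $\cE$ is nonincreasing if $\kappa\le0$, and $\cE/g$ is nonincreasing if
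$\kappa=1$. In all cases $\|\nabla v(t)\|_2^2\le8E=:A^2$.

Apply Theorem~\ref{point}. On the set where $|v|^p\le\eps|x|^{-2}$ we have
$(|v|^p)^{n/2}=|v|^{p+2}\le\eps|v|^2/|x|^2$. By Hardy's inequality, every interval
$J\subset[0,T)$ therefore satisfies
\[
\||v|^p\|_{\cP(J)}\le(4\eps A^2)^{2/n}+C(n,A,\eps)\int_J\|z(t)\|_q^q\,dt .
\]
Choose $\eps$ so that the first term is at most $\eps_0/2$. By \eqref{Lq} and
\eqref{str}, $\int_\R\|z\|_q^q\,dt\lesssim A^q$. Hence $[0,T)$ splits into at most
$C(E)$ intervals on which $\||v|^p\|_{\cP}\le\eps_0$. Applying
Lemma~\ref{local}(ii) on each in turn gives the stated bounds on $[0,T)$.

By \eqref{Lq}, $\nabla F(v)\in L^2_tL^{2_*}_x$ on $[0,T)$. So by \eqref{str},
$U_0(-t)v(t)$ is Cauchy in $\dot H^1$ as $t\uparrow T$. If $T<\infty$,
Lemma~\ref{local}(i) continues $v$ beyond $T$. Thus $v$ exists on all of $I$.
\end{proof}

For $\kappa=0$ this proves Theorem~\ref{main}. From now on $\kappa=\pm1$ and
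$u_0\in\Sigma$. Note that $E\le C(\|u_0\|_\Sigma)$.

\subsection*{The lens transform}
Define
\[
(c,\tau)=\begin{cases}
(\cos t,\ \tan t),\quad0\le t\le\pi/4,&\text{if }\kappa=1,\\
(\cosh t,\ \tanh t),\quad0\le t<\infty,&\text{if }\kappa=-1,
\end{cases}
\qquad
\cL_th(x)=c^{-n/2}e^{i\frac{c'}{2c}|x|^2}h(x/c).
\]
Then $c''=-\kappa c$ and $\tau'=c^{-2}=1+\kappa\tau^2$. The maps $\cL_t^{\pm1}$
are bounded on $\Sigma$ and strongly continuous in $t$. Direct differentiation gives
\[
\bigl(i\partial_t+\tfrac12\Delta-\tfrac\kappa2|x|^2\bigr)\cL_tw(\tau)
=c^{-2}\cL_t\bigl(i\partial_\tau+\tfrac12\Delta\bigr)w(\tau),
\qquad\text{so}\qquad U_\kappa(t)=\cL_tU_0(\tau).
\]
Since $np/2=p+2$, we also have $F(\cL_th)=c^{-2}g(\tau)\cL_tF(h)$. Thus for
$u(t)=\cL_tv(\tau)$,
\[
U_\kappa(-t)u(t)=U_0(-\tau)v(\tau),\qquad
U_\kappa(-t)F(u(t))\,dt=U_0(-\tau)\,g(\tau)F(v(\tau))\,d\tau .
\]
It follows that $u$ is a strong solution of \eqref{nls} if and only if $v$ is a
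strong solution of \eqref{g} that is continuous in $\Sigma$.

Proposition~\ref{glob} and Lemma~\ref{local} now give existence and uniqueness for
\eqref{nls}, on $[0,\pi/4]$ if $\kappa=1$ and on $[0,\infty)$ if $\kappa=-1$. The
radial function $f(\tau)=U_0(-\tau)v(\tau)$ belongs to $C([0,1];\Sigma)$. For
$\kappa=-1$ this is the scattering statement:
\[
U_{-1}(-t)u(t)=f(\tanh t)\to f(1)\quad\text{in }\Sigma\text{ as }t\to\infty .
\]

\subsection*{The bound on $H(-t)^{1/2}u$}
Put $\phi=H_0^{1/2}f\in C([0,1];L^2)$. Then
\[
H(-t)^{1/2}u(t)=U_\kappa(t)H_0^{1/2}U_\kappa(-t)u(t)=\cL_tU_0(\tau)\phi(\tau).
\]
The lens transform preserves the $S^0$ norm, because $\|\cL_th\|_2=\|h\|_2$,
$\|\cL_th\|_{2^*}=c^{-1}\|h\|_{2^*}$ and $d\tau=c^{-2}dt$. So we must bound
$U_0(\tau)\phi(\tau)$ in $S^0([0,1])$.

By Duhamel's formula and the $L^b_{t,x}$ version of \eqref{str},
\[
\|\phi(\tau)-\phi(\sigma)\|_2^b\le\|f(\tau)-f(\sigma)\|_\Sigma^b
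\lesssim\int_\sigma^\tau\Bigl(1+\sum_D\|DF(v(s))\|_b^b\Bigr)\,ds
\qquad(\sigma<\tau),
\]
where the sum is over the two choices of $D$. On $[0,1]$, estimates \eqref{DF},
\eqref{Lq} and Proposition~\ref{glob} give
\[
\|DF(v)\|_{L^b_{t,x}}\lesssim\|v\|_{L^q_{t,x}}^p\|Dv\|_{L^{2(n+2)/n}_{t,x}}
\le C(\|u_0\|_\Sigma).
\]
Normalizing the integral above, we obtain an increasing homeomorphism $\omega$ of
$[0,1]$ and a constant $B\le C(\|u_0\|_\Sigma)$ such that
$\|\phi(\tau)-\phi(\sigma)\|_2\le B|\omega(\tau)-\omega(\sigma)|^{1/b}$.

Let $\phi_k$ be the step function that, on each interval
$\omega^{-1}\bigl([j2^{-k},(j+1)2^{-k})\bigr)$, equals the value of $\phi$ at the
left endpoint. Then $\phi_0=H_0^{1/2}u_0$, and $\phi_k\to\phi$ uniformly in $L^2$.
The difference $\phi_k-\phi_{k-1}$ has $2^k$ steps, each of $L^2$ norm at most
$B2^{-k/b}$. Apply the homogeneous Strichartz estimate on each step. Since $b<2$,
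\[
\|U_0(\tau)\phi(\tau)\|_{S^0([0,1])}
\lesssim\|u_0\|_\Sigma+B\sum_{k\ge1}2^{k/2}\,2^{-k/b}\le C(\|u_0\|_\Sigma).
\]

This completes the case $\kappa=-1$. For $\kappa=1$ it bounds
$\|H_0^{1/2}u\|_{S^0([0,\pi/4])}$, and in particular $\|u(\pi/4)\|_\Sigma$, by
$C(\|u_0\|_\Sigma)$. Since \eqref{nls} is autonomous, we can repeat the argument on
successive intervals of length $\pi/4$. This gives global existence, uniqueness
and (b), and Theorem~\ref{main} is proved. \qed

\begin{remark}
Apart from one exponentiation at the end of Lemma~\ref{chain}, every step in the
proof of Theorem~\ref{point} loses only powers of $1+A$ and $1/\eps$. Each interval
in the proof of Proposition~\ref{glob} contributes $O(A)$ to
$\|\nabla v\|_{S^0}$. So in (a) one can take $C(E)=\exp(C(1+E)^C)$, which is the
bound of \cite{T}.
\end{remark}

\end{document}
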